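\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\RR}{\mathfrak R}

\title{Well-behaved functors by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Chaio, Le Meur and Trepode showed that, over a perfect field, every
  covering with length of an Auslander-Reiten component admits a
  well-behaved functor. This note gives a short proof, in which each mesh
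  relation is solved by one-sided linear maps and the solution is then
  averaged with a separability idempotent. The proof applies to all
  interval-finite coverings and allows the Wedderburn splittings to be
  prescribed. The covering property of these functors is also reproved.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite-dimensional algebra over a field $\kk$. The category of
finitely generated $A$-modules is filtered by the powers of its radical
$\rad$, and the Auslander-Reiten quiver records the first two layers of
this filtration. Let $\Gamma$ be a component of that quiver, and let
$\ind\Gamma$ be the full subcategory formed by its vertices. Following
Igusa and Todorov \cite{IT2}, $\Gamma$ is modulated by the division
algebras $\kappa_X=\End_A(X)/\rad(X,X)$ and the bimodules
$\irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. A covering $\pi\colon\tG\to\Gamma$
inherits the modulation, so it has a mesh category $\kk(\tG)$, generated by
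these algebras and bimodules subject to quadratic relations. A functor
$\kk(\tG)\to\ind\Gamma$ is \emph{well-behaved} if it acts as $\pi$ on
objects and sends each generator to a morphism representing it. Such
functors turn questions on composites of irreducible morphisms into
questions on a graded category.

Over algebraically closed fields, well-behaved functors are due to
Riedtmann \cite{Rie} and to Bongartz and Gabriel \cite{BG}; see
\cite{CLT1} for components with multiple arrows, \cite[3.2]{Bon} for a
concise account, and \cite{CC} for a survey. They are obtained by knitting:
when morphisms have been chosen on the first half of a mesh, a cokernel
supplies those on the second half. Over other fields this is not enough,
since the choices must respect the division algebras at both ends of every
arrow. Chaio, Le Meur and Trepode overcame this difficulty for perfect
fields \cite[Thm.~1]{CLT2}. They assume that $\tG$ is \emph{with length},
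meaning that parallel paths have equal length. Such a quiver is
\emph{interval-finite}: there are only finitely many paths from one given
vertex to another. The purpose of this note is a short proof of their
theorem, in the following slightly stronger form.

\begin{Thm}
  \label{thm1}
  Let $\Gamma$ be an Auslander-Reiten component of a finite-dimensional
  algebra $A$ over a perfect field $\kk$, and let $\pi\colon\tG\to\Gamma$
  be a covering of translation quivers. If $\tG$ is with length or, more
  generally, interval-finite, then there is a well-behaved functor
  $F\colon\kk(\tG)\to\ind\Gamma$.

  Moreover, if a $\kk$-algebra section $\kappa_X\to\End_A(X)$ is given for
  each $X\in\Gamma$, then $F$ can be chosen to induce that section at all
  vertices above $X$.
\end{Thm}

In \cite[2.3--2.5]{CLT2} the algebra sections are among the unknowns. At
the end of each mesh a new one is built by a diagram chase, and it is
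checked against the modulation by comparing two almost split sequences. The
local steps are then assembled by three applications of Zorn's lemma along
a length function. Here the algebra sections are fixed from the start. A
mesh relation is solved exactly as over an algebraically closed field,
ignoring the division algebra at its end. The missing linearity is restored
by averaging, which preserves the relation because the mesh element
commutes with that division algebra. The assembly is an induction on finite
convex sets.

Knitting comes from \cite{Rie,BG}, and the idea of enlarging a convex
subquiver one vertex at a time is in \cite[2.4]{CLT2}. Averaging is the
classical argument of Maschke, in its form for separable algebras
\cite[Ch.~10]{Pie}. What appears to be new is its application to the mesh
relations.

The second result of \cite{CLT2} also has a short proof. Write $\RR^n$ for
the ideal of $\kk(\tG)$ spanned by the morphisms of degree at least $n$.
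Recall that $\Gamma$ is \emph{generalised standard} if
$\bigcap_n\rad^n(X,Y)=0$ for all $X,Y\in\Gamma$.

\begin{Thm}[{\cite[Thm.~2]{CLT2}}]
  \label{thm2}
  Let $A$ and $\Gamma$ be as above, let $\pi\colon\tG\to\Gamma$ be any
  covering, and let $F\colon\kk(\tG)\to\ind\Gamma$ be well-behaved. For
  $x\in\tG$ and $N\in\Gamma$ consider the maps induced by $F$,
  \[
    \bigoplus_{\pi z=N}\kk(\tG)(x,z)\to\Hom_A(\pi x,N),\qquad
    \bigoplus_{\pi z=N}\kk(\tG)(z,x)\to\Hom_A(N,\pi x).
  \]
  \begin{enumerate}[(a)]
  \item For every $n\geqslant0$, both maps induce bijections from the layer
    $\RR^n/\RR^{n+1}$ of their domain to the layer $\rad^n/\rad^{n+1}$ of
    their codomain.
  \item Both maps are injective.
  \item They are bijective for all $x$ and $N$, that is, $F$ is a covering
    functor, if and only if $\Gamma$ is generalised standard.
  \end{enumerate}
\end{Thm}

Section~\ref{sec:prel} fixes the definitions and computes the mesh element.
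Section~\ref{sec:wb} proves both theorems. Section~\ref{sec:app} recovers
the refinement of Theorem~\ref{thm1} in which some values of $F$ are
prescribed. Apart from the definition of the modulation, the only outside
results used in the proofs are the textbook facts stated in \ref{ss:ar} and
\ref{ss:av}.

Throughout, $\kk$ is perfect. As in \cite{CLT2}, morphisms are composed from
left to right, so that $fg$ means $f$ followed by $g$.

\section{Preliminaries}
\label{sec:prel}

\subsection{Almost split morphisms}
\label{ss:ar}

One module is chosen in each isomorphism class of indecomposables. Bars
denote residue classes in $\kappa_X$ or in $\irr(X,Y)$. The following facts
can be found in \cite[V.1, V.7, VII.1]{ARS}.

Each $X\in\Gamma$ is the domain of a minimal left almost split morphism
$\alpha=(\alpha_j)\colon X\to E=\bigoplus_jY_j$, where the $Y_j$ lie in
$\Gamma$ and may be repeated. If $X$ is injective then $\alpha$ is onto;
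otherwise $\alpha$ begins an almost split sequence. For each $Y$, the
classes $\overline\alpha_j$ with $Y_j=Y$ form a basis of the right
$\kappa_Y$-vector space $\irr(X,Y)$.

For every module $N$ one has $\rad(X,N)=\alpha\,\Hom_A(E,N)$. Since
$\rad^{n+1}=\rad\cdot\rad^n$, it follows that
\begin{equation}
  \label{eq:fact}
  \rad^{n+1}(X,N)=\alpha\,\rad^n(E,N)\qquad(n\geqslant0).
\end{equation}
In particular, for $\alpha'\colon X\to E$,
\begin{equation}
  \label{eq:pert}
  \alpha'-\alpha\in\rad^2\quad\Longrightarrow\quad
  \alpha'=\alpha(1+h)\ \text{ for some } h\in\rad(E,E),
\end{equation}
and $1+h$ is invertible. The dual statements hold for minimal right almost
split morphisms.

\subsection{The standard modulation and the mesh element}
\label{ss:mod}

For each non-projective $Z\in\Gamma$, put $X=\tau Z$ and fix an almost split
sequence
\begin{equation}
  \label{eq:ass}
  0\to X\xrightarrow{\ \alpha=(\alpha_j)\ }E=\bigoplus_jY_j
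  \xrightarrow{\ \beta=(\beta_j)\ }Z\to0 .
\end{equation}
The \emph{standard modulation} (\cite[2.4, 2.5]{IT2}, \cite[1.4]{CLT2})
consists of the algebras $\kappa$, the bimodules $\irr$, and the following
data for each such $Z$.
\begin{itemize}
\item The isomorphism $\tau_*\colon\kappa_Z\to\kappa_X$. It sends
  $\overline\varphi$ to $\overline\psi$, where $(\psi,\theta,\varphi)$ is
  an endomorphism of \eqref{eq:ass}, that is, $\psi\alpha=\alpha\theta$ and
  $\theta\beta=\beta\varphi$.
\item For each arrow $Y\to Z$, the non-degenerate pairing
  $\sigma_*\colon\irr(Y,Z)\otimes_{\kappa_Z}\irr(X,Y)\to\kappa_Y$. It sends
  $\overline{v\beta}\otimes\overline{\alpha u}$ to $\overline{vu}$, for
  $v\colon Y\to E$ and $u\colon E\to Y$.
\end{itemize}
The \emph{mesh element} $\gamma_Z$ lies in the $\kappa_X$-$\kappa_Z$-bimodule
\[
  W_Z=\bigoplus_{Y\to Z}\irr(X,Y)\otimes_{\kappa_Y}\irr(Y,Z).
\]
Its component at $Y$ is $\sum_iv_i^*\otimes v_i$, where $(v_i)$ is any
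$\kappa_Y$-basis of $\irr(Y,Z)$ and $(v_i^*)$ is the dual basis for
$\sigma_*$. The second assertion below is the familiar invariance of such a
Casimir element.

\begin{lem}
  One has $\gamma_Z=\sum_j\overline\alpha_j\otimes\overline\beta_j$, and
  $\gamma_Z\,c=\tau_*(c)\,\gamma_Z$ for all $c\in\kappa_Z$.
\end{lem}
\begin{proof}
  Take for $v$ and $u$ the injections and projections of the direct sum
  $E$. This gives
  $\sigma_*(\overline\beta_i\otimes\overline\alpha_j)=\delta_{ij}$ whenever
  $Y_i=Y_j$, and the first formula follows. Let $c=\overline\varphi$ and
  let $(\psi,\theta,\varphi)$ be as above. The entries
  $\theta_{ij}\colon Y_i\to Y_j$ with $Y_i\neq Y_j$ lie in $\rad$, so
  \[
    \gamma_Z\,\overline\varphi
    =\sum_{Y_i=Y_j}\overline\alpha_i\otimes
      \overline\theta_{ij}\overline\beta_j
    =\sum_{Y_i=Y_j}\overline\alpha_i\overline\theta_{ij}\otimes
      \overline\beta_j
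    =\overline\psi\,\gamma_Z .\qedhere
  \]
\end{proof}

\subsection{Coverings and their mesh categories}
\label{ss:cov}

Translation quivers are locally finite and have no multiple arrows. A
\emph{covering} $\pi\colon\tG\to\Gamma$ is a morphism of quivers which
preserves and reflects projective and injective vertices, commutes with
$\tau$, and is bijective on the arrows starting at any given vertex and on
those ending there. It is onto because $\Gamma$ is connected.

Attach $\kappa_x=\kappa_{\pi x}$ to each vertex $x$ of $\tG$ and
$M(x,y)=\irr(\pi x,\pi y)$ to each arrow $x\to y$. The \emph{path category}
$\kk\tG$ is the tensor category of these bimodules, graded by the length of
paths. If $z$ is not projective, the degree two part of $\kk\tG(\tau z,z)$
is $W_{\pi z}$, so it contains $\gamma_z:=\gamma_{\pi z}$. The \emph{mesh
category} $\kk(\tG)$ is the quotient of $\kk\tG$ by the ideal generated by
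all the $\gamma_z$. It is again graded, whence $\bigcap_n\RR^n=0$.

A quiver with length is interval-finite because, by local finiteness, only
finitely many paths of a given length start at a given vertex. An
interval-finite quiver has no oriented cycle. A set of vertices is
\emph{convex} if it contains all the vertices of any path whose two ends it
contains.

\section{Well-behaved functors}
\label{sec:wb}

\subsection{Sections and their averages}
\label{ss:av}

Since $\kk$ is perfect, each $\kappa_X$ is a separable $\kk$-algebra
\cite[10.7]{Pie}. This has two consequences, and perfectness is not used in
any other way.

First, by Wedderburn's principal theorem \cite[11.6]{Pie}, the surjection
$\End_A(X)\to\kappa_X$ has a $\kk$-algebra section. Fix any such section for
each $X\in\Gamma$, and use it to view $\kappa_X$ as a subalgebra of
$\End_A(X)$. Then $\rad(X,Y)\to\irr(X,Y)$ is a morphism of
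$\kappa_X$-$\kappa_Y$-bimodules. A $\kk$-linear section of this surjection
is simply called a \emph{section} of $\irr(X,Y)$. Left linear sections
exist, and so do right linear ones: lift a basis in any way.

Secondly, each $\kappa_Z$ has a separability idempotent \cite[10.2]{Pie}.
This means that there are finitely many $c_i,d_i\in\kappa_Z$, fixed from now
on, such that
\begin{equation}
  \label{eq:sep}
  \sum_ic_id_i=1,\qquad
  \sum_icc_i\otimes d_i=\sum_ic_i\otimes d_ic
  \ \text{ in }\kappa_Z\otimes_\kk\kappa_Z\quad(c\in\kappa_Z).
\end{equation}
The \emph{average} of a left linear section $t$ of $\irr(Y,Z)$ is
\[
  t^\natural(v)=\sum_it(vc_i)\,d_i .
\]
It is left linear, it is a section by the first identity in \eqref{eq:sep},
and it is right linear by the second. So $t^\natural$ is a bimodule section;
in particular, bimodule sections exist. Symmetrically, a right linear
section $s$ of $\irr(X,Y)$ yields the bimodule section
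${}^\natural s(u)=\sum_ic_i\,s(d_iu)$, where the $c_i,d_i$ are now those of
$\kappa_X$.

\subsection{Well-behaved functors and mesh equations}
\label{ss:def}

A $\kk$-linear functor $F\colon\kk(\tG)\to\ind\Gamma$ is
\emph{well-behaved} \cite[2.2]{CLT2} if $Fx=\pi x$ for every vertex $x$, and
if the maps
\[
  \kappa_x\to\End_A(\pi x)\qquad\text{and}\qquad
  M(x,y)\to\rad(\pi x,\pi y)
\]
which it induces, for every vertex $x$ and every arrow $x\to y$, are
sections of the canonical surjections. The second map is then a bimodule
map, because $F$ is a functor.

Let $Z\in\Gamma$ be non-projective and $X=\tau Z$. Suppose given right
linear sections $s=(s_Y)$ of the $\irr(X,Y)$ and left linear sections
$t=(t_Y)$ of the $\irr(Y,Z)$, indexed by the arrows $Y\to Z$. They define a
map
\[
  \langle s,t\rangle\colon W_Z\to\Hom_A(X,Z),\qquad
  u\otimes v\mapsto s_Y(u)\,t_Y(v).
\]
Now choose a bimodule section $s_{xy}$ of $\irr(\pi x,\pi y)$ for each arrow
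$x\to y$ of $\tG$. Together with the inclusions
$\kappa_x\subseteq\End_A(\pi x)$, these define a functor on the tensor
category $\kk\tG$. It induces a well-behaved functor on $\kk(\tG)$ as soon
as the \emph{mesh equation}
\begin{equation}
  \tag{$E_z$}
  \big\langle (s_{\tau z,y})_y\,,(s_{yz})_y\big\rangle(\gamma_z)=0
\end{equation}
holds for every non-projective vertex $z$. So Theorem~\ref{thm1} follows if
these equations can be solved simultaneously.

\subsection{Solving one mesh equation}
\label{ss:local}

\begin{lem}
  Let $Z\in\Gamma$ be non-projective and $X=\tau Z$.
  \begin{enumerate}[(a)]
  \item Given bimodule sections $s$ of the $\irr(X,Y)$, there are bimodule
    sections $t$ of the $\irr(Y,Z)$ such that
    $\langle s,t\rangle(\gamma_Z)=0$.
  \item Given bimodule sections $t$ of the $\irr(Y,Z)$, there are bimodule
    sections $s$ of the $\irr(X,Y)$ such that
    $\langle s,t\rangle(\gamma_Z)=0$.
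  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Use the sequence \eqref{eq:ass}. The morphism $\alpha'\colon X\to E$
  with components $s_{Y_j}(\overline\alpha_j)$ is congruent to $\alpha$
  modulo $\rad^2$. By \eqref{eq:pert}, $\alpha'=\alpha(1+h)$ with
  $h\in\rad(E,E)$. Put $\beta'=(1+h)^{-1}\beta$, which is congruent to
  $\beta$ modulo $\rad^2$. As the $\overline\beta_j$ form bases, the rule
  $\overline\beta_j\mapsto\beta'_j$ defines left linear sections $t$. By
  \ref{ss:mod},
  \[
    \langle s,t\rangle(\gamma_Z)=\alpha'\beta'=\alpha\beta=0 .
  \]
  The averages $t^\natural$ are bimodule sections. By \ref{ss:mod} again,
  and because $s$ is left linear,
  \[
    \langle s,t^\natural\rangle(\gamma_Z)
    =\sum_i\langle s,t\rangle(\gamma_Zc_i)\,d_i
    =\sum_i\tau_*(c_i)\,\langle s,t\rangle(\gamma_Z)\,d_i=0 .
  \]

  (b) Symmetrically, $(t_{Y_j}(\overline\beta_j))_j=(1+h)\beta$ with
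  $h\in\rad(E,E)$. Sending the $\overline\alpha_j$ to the components of
  $\alpha(1+h)^{-1}$ defines right linear sections $s$ with
  $\langle s,t\rangle(\gamma_Z)=0$. Then
  $\langle{}^\natural s,t\rangle(\gamma_Z)
  =\sum_ic_i\,\langle s,t\rangle(\gamma_Z)\,\tau_*^{-1}(d_i)=0$.
\end{proof}

\subsection{Existence of well-behaved functors}
\label{ss:exist}

Let $C$ be a convex set of vertices of $\tG$. If $z$ and $\tau z$ lie in
$C$, then so does the whole mesh between them. A \emph{solution on $C$} is a
family of bimodule sections $s_{xy}$, indexed by the arrows with both ends
in $C$, which satisfies $(E_z)$ for every mesh contained in $C$. In view of
\ref{ss:def}, Theorem~\ref{thm1} is the case $C=\emptyset$ of the following
statement.

\begin{prop}
  If $\tG$ is interval-finite, then any solution on a finite convex set $C$
  extends to a solution on $\tG$.
\end{prop}
\begin{proof}
  The first step is to extend the solution to any finite convex set
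  $D\supseteq C$, by induction on $|D\setminus C|$. If $D\neq C$, choose a
  vertex of $D\setminus C$ and a longest path in $D$ passing through it.
  Since $C$ is convex, one end $z$ of this path lies outside $C$.

  Suppose that the path ends at $z$. Then no arrow leads from $z$ into $D$.
  Hence $D'=D\setminus\{z\}$ is convex, and by induction the solution
  extends to $D'$. The remaining arrows of $D$ end at $z$, and the only
  mesh of $D$ that can contain $z$ is the one ending at $z$. If there is no
  such mesh in $D$, choose any bimodule sections on the remaining arrows.
  If there is one, its arrows starting at $\tau z$ lie in $D'$, and
  \ref{ss:local}(a) provides sections on the remaining arrows which satisfy
  $(E_z)$. When the path starts at $z$, argue in the same way with
  \ref{ss:local}(b).

  To conclude, note that each mesh lies in one connected component of
  $\tG$, so $\tG$ may be assumed connected. Being locally finite, it then
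  has at most countably many vertices $x_1,x_2,\ldots$ Let $D_n$ consist of
  the vertices on the paths with both ends in $C\cup\{x_1,\ldots,x_n\}$.
  These sets are finite and convex, they increase with $n$, and they
  exhaust $\tG$. Extend the solution to $D_1,D_2,\ldots$ in turn.
\end{proof}

\begin{rem}
  The induction in \cite[2.4, 2.5]{CLT2} follows a length function, that
  is, a map $\ell$ with $\ell(y)=\ell(x)+1$ for all arrows $x\to y$. The
  universal cover has one, but a covering with length need not, which is
  why finite convex sets are used above. For example, take the radical
  square zero algebra whose quiver is the union of the paths
  \[
    a\to1\to b,\qquad c\to2\to b,\qquad c\to3\to d,\qquad a\to4\to5\to d .
  \]
  Its Auslander-Reiten quiver consists of five pieces glued along the
  simple modules $S_1,\ldots,S_5$ (see \cite[X.2]{ARS}). There is one
  Auslander-Reiten quiver of type $A_3$ for each of $a,b,c,d$, and there is
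  a path of length two joining $S_5$ and $S_4$. Parallel paths cross the
  same pieces, so this quiver is with length. The first four pieces would
  force $\ell(S_4)=\ell(S_1)=\ell(S_2)=\ell(S_3)=\ell(S_5)$, which the
  fifth forbids.
\end{rem}

\subsection{The covering property}
\label{ss:covering}

As in \cite{Rie,BG,CLT1,CLT2}, the proof compares a mesh with an almost
split sequence; see \cite{IT1,Iya} for the underlying theory of radical
layers. Working with the quotients by $\rad^n$, rather than with the layers,
reduces the induction to the five lemma. The algebra sections fixed in
\ref{ss:av} play no role here.

\begin{proof}[Proof of Theorem~\ref{thm2}]
  By symmetry it suffices to treat the first map. Fix $N\in\Gamma$ and put
  \[
    P^n(x)=\bigoplus_{\pi z=N}\RR^n(x,z),\qquad H^n(x)=\rad^n(\pi x,N).
  \]
  Then $F$ maps $P^n(x)$ to $H^n(x)$. Everything will follow from the claim
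  that
  \begin{equation}
    \label{eq:claim}
    P^0(x)/P^n(x)\longrightarrow H^0(x)/H^n(x)
    \quad\text{is bijective for all $n$ and $x$.}
  \end{equation}
  This is trivial for $n=0$. For $n=1$ the map is the identity of
  $\kappa_N$ if $\pi x=N$, and both sides vanish otherwise.

  Fix $x$, and let $\alpha\colon\pi x\to\bigoplus_jY_j$ be minimal left
  almost split. Let $x\to y_j$ be the arrow above $\pi x\to Y_j$, and put
  $a_j=\overline\alpha_j\in M(x,y_j)$. If $x$ is not injective, take
  $\alpha$ from the sequence \eqref{eq:ass} and put $x'=\tau^{-1}x$ and
  $b_j=\overline\beta_j\in M(y_j,x')$, so that $\gamma_{x'}=\sum_ja_jb_j$.
  If $x$ is injective, read all terms involving $x'$ as zero. For $L=P$ and
  for $L=H$, composition with the $b_j$ and the $a_j$, or with their images
  under $F$, gives a complex
  \begin{equation}
    \label{eq:pres}
    L^0(x')\xrightarrow{\ b\ }\bigoplus_jL^0(y_j)
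    \xrightarrow{\ a\ }L^1(x)\to0 .
  \end{equation}
  In both cases it is exact, and $a$ maps $\bigoplus_jL^n(y_j)$ onto
  $L^{n+1}(x)$ for all $n\geqslant0$, for the following reasons.

  Let $L=P$. In the path category, a morphism from $x$ to $z$ without
  constant term is uniquely of the form $\sum_ja_jp_j$ with
  $p_j\in\kk\tG(y_j,z)$. This gives the surjectivity statements. By
  \ref{ss:mod}, $\kappa_x\gamma_{x'}=\gamma_{x'}\kappa_{x'}$, so the mesh
  ideal $I$ satisfies
  \[
    I(x,z)=\sum_ja_jI(y_j,z)+\gamma_{x'}\,\kk\tG(x',z).
  \]
  By uniqueness, if $\sum_ja_jp_j\in I$ then there is a $q$ such that
  $p_j\equiv b_jq$ modulo $I$ for all $j$. This is exactness.

  Let $L=H$. By \eqref{eq:pert}, the morphism $Fa=(Fa_j)$ is $\alpha$
  followed by an automorphism, so \eqref{eq:fact} gives the surjectivity
  statements. If $x$ is injective then $Fa$ is onto, and exactness follows.
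  Otherwise, $Fb=(Fb_j)$ is likewise an automorphism followed by $\beta$.
  Thus $Fa$ is injective, $Fb$ is surjective, and their composite is
  $F\gamma_{x'}=0$. Counting dimensions in \eqref{eq:ass} shows that $Fb$
  is a cokernel of $Fa$, and exactness follows again.

  Consequently, for $n\geqslant1$ and for both values of $L$, the complex
  \eqref{eq:pres} induces an exact sequence
  \[
    \frac{L^0(x')}{L^{n-1}(x')}\longrightarrow
    \bigoplus_j\frac{L^0(y_j)}{L^n(y_j)}\longrightarrow
    \frac{L^1(x)}{L^{n+1}(x)}\longrightarrow0 .
  \]
  The functor $F$ maps the sequence for $P$ to the sequence for $H$. If
  \eqref{eq:claim} holds for $n-1$ and $n$, then $F$ is bijective on the
  first two terms, hence on the third. Together with the case $n=1$, this
  gives \eqref{eq:claim} for $n+1$. The claim is proved.

  Assertion (a) follows because $L^n/L^{n+1}$ is the kernel of
  $L^0/L^{n+1}\to L^0/L^n$. The claim also shows that, if $p\in P^0(x)$ and
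  $Fp\in\bigcap_nH^n(x)$, then $p\in\bigcap_nP^n(x)=0$. This proves (b). It
  also proves that $\bigcap_nH^n(x)=0$ whenever $P^0(x)\to H^0(x)$ is onto.
  Conversely, if $\bigcap_nH^n(x)=0$ then $H^n(x)=0$ for some $n$, since
  $H^0(x)$ is finite-dimensional, and \eqref{eq:claim} shows that
  $P^0(x)\to H^0(x)$ is onto. This proves (c).
\end{proof}

\section{Application to prescribed irreducible morphisms}
\label{sec:app}

In the study of degrees of irreducible morphisms \cite{CLT3}, one needs a
well-behaved functor whose image contains certain given morphisms. The
relevant statement is \cite[2.5, Prop.~(2)]{CLT2}. It follows from
\ref{ss:exist} by starting from a non-empty convex set.

\begin{prop}
  Assume that $\tG$ is with length. Let $x\to x_1,\ldots,x\to x_r$ be
  distinct arrows, and put $X=\pi x$ and $X_m=\pi x_m$. For each $m$, let
  $(f_{m,j})_j$ be irreducible morphisms $X\to X_m$ whose classes form a
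  free family in $\irr(X,X_m)$ over
  $\kappa_X\otimes_\kk\kappa_{X_m}^{\mathrm{op}}$. Then some well-behaved
  functor sends $\overline f_{m,j}\in M(x,x_m)$ to $f_{m,j}$ for all $m$
  and $j$.
\end{prop}
\begin{proof}
  Let $C=\{x,x_1,\ldots,x_r\}$. Since $\tG$ is with length, the arrows
  $x\to x_m$ are the only non-trivial paths with both ends in $C$. So $C$
  is convex and contains no mesh, and any bimodule sections on these arrows
  form a solution on $C$.

  Fix $m$, and let $V\subseteq\irr(X,X_m)$ be the sub-bimodule generated by
  the $\overline f_{m,j}$. By freeness, $\overline f_{m,j}\mapsto f_{m,j}$
  defines a bimodule map $V\to\rad(X,X_m)$ which lifts the inclusion of
  $V$. Extend it to a left linear section $t$ of $\irr(X,X_m)$. For
  $v\in V$ one has $t^\natural(v)=\sum_it(v)c_id_i=t(v)$. Put the bimodule
  section $t^\natural$ on the arrow $x\to x_m$, and apply \ref{ss:exist}.
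\end{proof}

\end{document}
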